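\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Span}{span}

\title{Affine Preferences from a Numeraire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kartik and Kleiner show that preferences over lotteries with directionally single-crossing differences are, under regularity conditions, one-dimensional or affine in the agent's type. I give a short proof that uses no calculus. Unless preferences are one-dimensional, some action strictly dominates another. When utility is measured in units of the gap between these two actions, it solves Cauchy's functional equation. The proof needs continuity where the original needs differentiability. A separate short argument covers arbitrary convex type spaces and removes a dominance assumption from the known result there.
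\end{abstract}

\section{Introduction}

Models of multidimensional screening usually give an agent of type $\theta\in\R^n$ the utility $v(a)\cdot\theta+w(a)$ from action $a$. Under this affine form, the types who favor one action over another make up a half-space, and the same is true for lotteries over actions. \citet{KK}, henceforth KK, prove a converse. They call the half-space property \emph{directionally single-crossing differences} (DSCD). Their central characterization (KK, Proposition 5) says that differentiable preferences on $\R^n$ that have DSCD over lotteries, and that leave no type totally indifferent, either depend on a single linear index of the type or have an affine representation.

This paper gives a simpler proof of that characterization. The problem is to find the right unit of utility for each type. KK construct it from gradients. They locate a type at which two independent utility differences vanish, one of them with nonzero gradient. They then rescale by a ratio that is undefined on a hyperplane, differentiate again at a second type, match the two computations, and extend the rescaling across the hyperplane.

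I show that the model already contains the unit. Some utility difference is positive for every type: otherwise, the indifference hyperplane farthest from the origin could be pushed farther still. After division by this \emph{numeraire}, each nonconstant difference has parallel hyperplanes as its level sets, and adding two differences yields Cauchy's equation. No derivative is taken and no exceptional types arise. The result, Proposition~\ref{p:main}, therefore holds for utilities that are merely continuous.

Two supplements are independent of that proof. Proposition~\ref{p:variants} covers KK's two variants of the characterization, which allow totally indifferent types and general convex type spaces. Proposition~\ref{p:IC} is KK's other main result, on local incentive constraints, for which I record a shorter argument.

\paragraph{Related Literature.}
The framework and the characterization are KK's. Half-space preference regions go back to \citet{Grandmont}. Convex environments, and the passage from them to linear combinations of utility differences, come from \citet{KLR}.

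The last step of the main proof is a relative of the fundamental theorem of affine geometry, on which see \citet{CP} and \citet{AFM}. Closest is \citet{Pales}, who shows that strictly segment-preserving maps with non-collinear range are ratios of affine maps. I invoke none of these theorems. The contribution here is the construction of the numeraire, after which a direct argument takes a few lines.\footnote{I recall that earlier drafts of KK used parallel isoutility hyperplanes as informal intuition, with two utilities normalized to constants. I have not rechecked those drafts and make no claim to that picture. Numbered references to KK are to the current arXiv version.} Credits for the two supplements follow their statements.

\section{Single Crossing in Convex Environments}

Let $\Theta\subset\R^n$ be a convex set of types, $A$ a nonempty set of actions, and $u:A\times\Theta\to\R$ a utility function. Write $D_{a,a'}:=u(a,\cdot)-u(a',\cdot)$ and
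\[
V:=\Span\{D_{a,a'}:a,a'\in A\}.
\]

\begin{definition}
Call $g:\Theta\to\R$ \emph{directionally single crossing} (DSC) if, for some direction $\alpha\in\R^n\setminus\{0\}$, $\sign g(\theta)$ is a nondecreasing function of $\alpha\cdot\theta$. The utility $u$ has \emph{DSCD} if every $D_{a,a'}$ is DSC.
\end{definition}

The direction may depend on the pair of actions. The remaining terms are also KK's.
\begin{itemize}
\item The environment is \emph{convex} if $\{u(a,\cdot):a\in A\}$ is a convex set of functions, as it is for expected utility over all lotteries.
\item An \emph{affine representation} is a function $v(a)\cdot\theta+w(a)$ that is, for each $\theta$, a strictly increasing transformation of $u(\cdot,\theta)$.
\item The utility is \emph{one-dimensional} if, for some $\alpha\neq0$, type $\theta$'s ranking of $A$ depends only on $\alpha\cdot\theta$.
\item A type is \emph{totally indifferent} if all of $V$ vanishes there.
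\item Action $a$ \emph{strictly dominates} $a'$ if $D_{a,a'}>0$ throughout $\Theta$.
\end{itemize}

\subsection{The Affine Characterization}

\begin{proposition}\label{p:main}
Consider a convex environment with $\Theta=\R^n$ and no totally indifferent type. Let $u$ be continuous in $\theta$ and not one-dimensional. Then DSCD is equivalent to the existence of an affine representation. Moreover, under DSCD some action $a^*$ strictly dominates some action $a_*$, and
\[
\frac{u(a,\theta)-u(a_*,\theta)}{u(a^*,\theta)-u(a_*,\theta)}
\]
is an affine representation.
\end{proposition}

KK's Proposition 5 is the equivalence for differentiable $u$. Appendix~\ref{app:main} contains the proofs.

\paragraph{Proof idea.}
Convexity of the environment makes every member of $V$ DSC. Because two different directions occur, the zero set of a nonzero member cannot be a slab or a half-space. It is thus a hyperplane or empty.

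If it is never empty, take $p\in V$ whose hyperplane is farthest from the origin, with nearest point $z$ and with the sign chosen so that $p(0)\geq0$. Type $z$ is not totally indifferent, so $q(z)>0$ for some $q\in V$. The hyperplane of $p+\varepsilon q$ is then farther away, which is absurd. Hence $V$ contains a positive function, and we divide by it.

Constants now belong to the space, so every level set is a zero set. Disjoint hyperplanes are parallel, and so each nonconstant member has the form $\varphi(\alpha\cdot\theta)$. A sum of two such functions with independent directions can keep that form only if both are affine.\hfill$\square$

\medskip

KK's Example B.7 shows that differentiability and the absence of total indifference cannot both be given up. Proposition~\ref{p:main} shows that the former can be weakened to continuity. The latter cannot simply be deleted, even for polynomial utilities (Example~\ref{e:cubes}).

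\subsection{Total Indifference and Other Type Spaces}

In this subsection $\Theta$ is any convex set. Interiors and gradients are taken within its affine hull.

\begin{proposition}\label{p:variants}
Consider a convex environment in which each $u(a,\cdot)$ is continuous on $\Theta$ and differentiable on its interior. Suppose that either
\begin{enumerate}
\item[(i)] some interior type $z$ is totally indifferent and $\nabla D_{a,a'}(z)\neq0$ for some $a,a'$; or
\item[(ii)] $\dim V\geq3$.
\end{enumerate}
Then DSCD is equivalent to the existence of an affine representation.
\end{proposition}

In a footnote to their Proposition 5, KK permit totally indifferent types if some utility difference has a nonzero gradient at each of them. That extension follows from Proposition~\ref{p:main} when no such type exists, and from case (i) when one does. Condition (ii) is what KK call minimal richness. Their Proposition 6 also assumes strict dominance between some two actions, so case (ii) shows that assumption to be redundant.

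The proof begins, as KK's does, by linearizing the members of $V$ that vanish at one type. This settles (i). For (ii), I replace their second differentiation by interpolation. At a generic pair of types, any member of $V$ agrees with an already linearized member, and DSC forces agreement along the segment between them. The same device shows that a function is convex when all its linear perturbations are quasiconvex; see \citet{KL}, who credit that fact to \citet{Crouzeix}.

\section{Local Incentive Constraints}

KK's interest in half-spaces stems from incentives. Say that $u$ has \emph{convex choice} if every set $\{\theta:D_{a,a'}(\theta)>0\}$ is convex. It has \emph{segment-thin indifferences} if, whenever $D_{a,a'}(\theta)>0=D_{a,a'}(\theta')$, the segment from $\theta$ to $\theta'$ contains types arbitrarily near $\theta'$ at which $D_{a,a'}>0$.

A mechanism $m$ assigns an action to each type in its domain. Call two types \emph{compatible} if each weakly prefers its own assignment to the other's. The mechanism is \emph{incentive compatible} (IC) if all pairs are compatible. It is \emph{locally IC} if each type is compatible with all types in some relative neighborhood of it.

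\begin{proposition}[KK, Proposition 1]\label{p:IC}
Local IC implies IC for all mechanisms on all line segments in $\Theta$ if and only if $u$ has convex choice and segment-thin indifferences.
\end{proposition}

The proof streamlines the local-to-global reasoning of \citet{Carroll} and KK. It observes that a type's payoff weakly falls as its report moves away from the truth. For necessity, one mechanism handles both conditions.

\section{Conclusion}

On $\R^n$, continuous multidimensional preferences with DSCD over lotteries and no total indifference come with a numeraire, and utility measured in that numeraire is affine. On smaller type spaces, disjoint level sets need not be parallel. That is why my proof of Proposition~\ref{p:variants} retains a derivative, which it takes at a single type.

\appendix

\section{Proofs}\label{app:main}

Affine functions are DSC, and a representation leaves the sign of each $D_{a,a'}$ unchanged. So in Propositions~\ref{p:main} and~\ref{p:variants} only the implication from DSCD needs proof.

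In a convex environment the set $\{D_{a,a'}:a,a'\in A\}$ is convex and symmetric about $0$. Its positive multiples therefore form a vector space, which is $V$. Under DSCD, it follows that
\begin{equation}\label{e:mono}
\text{every $g\in V$ is DSC, and so has monotone sign along every segment.}
\end{equation}

\subsection{Proof of Proposition~\ref{p:main}}

\paragraph{Step 1: indifference sets.}
\emph{If $g\in V\setminus\{0\}$ has a zero, then its zero set is a hyperplane, and $g$ has opposite signs on the two sides.}

Let $\alpha$ be a direction for $g$. By continuity, the zero set is $\{\theta:\alpha\cdot\theta\in I\}$ for a nonempty closed interval $I\neq\R$. It suffices to show that $I$ is a point. Replacing $(g,\alpha)$ by $(-g,-\alpha)$ if necessary, assume that $b:=\max I$ exists. Thus $g=0$ where $\alpha\cdot\theta=b$, and $g>0$ where $\alpha\cdot\theta>b$.

As $u$ is not one-dimensional, some $f\in V$ has a sign that is not a function of $\alpha\cdot\theta$. This $f$ is nonzero and, by continuity, has a zero. Normalize it in the same way, obtaining $\alpha'$ and $b'$. The vectors $\alpha,\alpha'$ are independent, so there are $z$ and $d$ with
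\[
\alpha\cdot z=b,\qquad \alpha'\cdot z=b',\qquad \alpha\cdot d>0>\alpha'\cdot d.
\]
Then $g(z+d)>0$ and $f(z-d)>0$. If $I$ is not a point, we can shorten $d$ so that $g(z-d)=0$. For large $t$, the function $f+tg$ is then positive at $z\pm d$ and zero at $z$, contrary to \eqref{e:mono}.

\paragraph{Step 2: the numeraire.}
\emph{Some $p\in V$ is positive everywhere.}

Suppose not. Then every $g\in V\setminus\{0\}$ has a zero, and hence a zero hyperplane. Let $r(g)$ be its distance from the origin. By Step 1, only the zero function in $V$ vanishes at $n+1$ affinely independent types, so $V$ is finite-dimensional. Also, $r(g)<\rho$ exactly when $g$ takes both signs on the open ball of radius $\rho$ about the origin, which is an open condition on $g$. So $r$ is upper semicontinuous. Being invariant to scaling, it attains its maximum at some $p$ in the unit sphere of $V$.

The closed ball $B$ of radius $r(p)\geq 0$ about the origin meets $\{p=0\}$ in a single point $z$. Changing the sign of $p$ if necessary, we have $p>0$ on $B\setminus\{z\}$. Since $z$ is not totally indifferent, $q(z)>0$ for some $q\in V$. The compact set $B\cap\{q\leq0\}$ omits $z$, so $p$ is bounded away from zero there. Hence $p+\varepsilon q>0$ on all of $B$ for small $\varepsilon>0$. This gives $r(p+\varepsilon q)>r(p)$, a contradiction.

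\paragraph{Step 3: Cauchy's equation.}
\emph{Every member of $W:=\{g/p:g\in V\}$ is affine.}

The space $W$ contains the constants. Step 1 holds for it, because dividing by $p$ changes no signs. So the level sets of a nonconstant $g\in W$ are hyperplanes. They are disjoint and therefore parallel. Thus $g(\theta)=\varphi(\alpha\cdot\theta)$ for some $\alpha\neq0$ and some continuous injective $\varphi:\R\to\R$.

As $u$ is not one-dimensional, $W$ contains another such function $h(\theta)=\psi(\alpha'\cdot\theta)$ with $\alpha'$ independent of $\alpha$. The sum $g+h\in W$, whether constant or not, is likewise a function of $\gamma\cdot\theta$ for some $\gamma$. Choose a nonzero $d\in\Span\{\alpha,\alpha'\}$ with $\gamma\cdot d=0$. The numbers $c:=\alpha\cdot d$ and $c':=\alpha'\cdot d$ are not both zero. Since $g+h$ is unchanged by translation along $d$, and $(\alpha\cdot\theta,\alpha'\cdot\theta)$ ranges over $\R^2$,
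\[
\varphi(x+tc)-\varphi(x)=\psi(y)-\psi(y+tc')\qquad\text{for all }x,y,t\in\R.
\]
Here $c\neq0$, for otherwise injectivity of $\psi$ would give $c'=0$ too. The right side does not involve $x$, so $\varphi(x+s)-\varphi(x)=\varphi(s)-\varphi(0)$ for all $x$ and $s$. Thus $\varphi-\varphi(0)$ is additive and continuous, hence linear, and $g$ is affine.

\medskip

Finally, $p$ is a positive multiple of some $D_{a^*,a_*}$. So $a^*$ strictly dominates $a_*$, and $D_{a,a_*}/D_{a^*,a_*}$ is affine for every $a$.\qed

\subsection{Proof of Proposition~\ref{p:variants}}

It is enough to find $\beta:\Theta\to(0,\infty)$ with $\beta g$ affine for all $g\in V$, since $\beta D_{a,a_0}$ is then an affine representation for any fixed $a_0$. For an interior type $z$, let $V_z:=\{g\in V:g(z)=0\}$. For $g\in V_z$, let $L_g(\theta):=\nabla g(z)\cdot(\theta-z)$. The next lemma reworks the first part of the proof of KK's Lemma A.1.

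\begin{lemma}\label{l:lin}
If $\nabla f(z)\neq0$ for some $f\in V_z$, then there is $\beta:\Theta\to(0,\infty)$ with $\beta g=L_g$ for all $g\in V_z$.
\end{lemma}

\begin{proof}
Two linear functionals with the same signs are positive multiples of each other. So it suffices to show that $\sign g(\theta)=\sign L_g(\theta)$ for all $\theta\in\Theta$ and $g\in V_z$.

First let $\nabla g(z)\neq0$. If $L_g(\theta)\neq0$, then $g$ takes the sign of $L_g(\theta)$ just after its zero at $z$ on the segment toward $\theta$, and keeps that sign by \eqref{e:mono}. If $L_g(\theta)=0$, then, because $z$ is interior, $\theta$ is a limit both of types with $L_g>0$ and of types with $L_g<0$. Hence $g(\theta)=0$.

If $\nabla g(z)=0$, the first case shows that $f+tg$ has the sign of $L_f$ for all real $t$. So $g=0=L_g$.
\end{proof}

In case (i) we have $V_z=V$, and the lemma finishes the proof. Now assume (ii).

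\paragraph{Step 1: linearization.}
By continuity, members of $V$ are determined by their values on the interior. So there are two interior types at which they take arbitrary pairs of values. Choose $p,q\in V$ with values $(1,1)$ and $(0,1)$ there. By \eqref{e:mono}, $p>0$ on the segment joining the two types. The mean value theorem gives a $z$ on that segment with $\nabla(q/p)(z)\neq0$. As in KK, $q-\frac{q(z)}{p(z)}p$ vanishes at $z$ and has nonzero gradient there. Take $\beta$ from Lemma~\ref{l:lin}. Note that $\dim V_z\geq2$ and that $f\mapsto L_f$ is injective on $V_z$.

\paragraph{Step 2: interpolation.}
Fix $g\in V$ and independent $f,h\in V_z$. The set $H_f:=\{\theta\in\Theta:L_f(\theta)>0\}$ is convex with nonempty interior, and $\beta=L_f/f$ is continuous on it. Consider $\theta,\theta'\in H_f$ with
\[
L_f(\theta)L_h(\theta')-L_f(\theta')L_h(\theta)\neq0.
\]
Some $k\in\Span\{f,h\}$ agrees with $g$ at both types. By \eqref{e:mono}, $g-k$ vanishes between them, so $\beta g=L_k$ is affine on their segment. Such pairs are dense in $H_f\times H_f$, because the displayed expression is a nonzero polynomial. By continuity, $\beta g$ is affine on $H_f$.

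The affine function so obtained does not depend on $f$. Indeed, for independent $f,h$ the set $H_f\cap H_h$ has nonempty interior, and two proportional choices can each be compared with a third. Call this function $\hat g$. Then $\beta g=\hat g$ outside the common zero set $K$ of $V_z$. The map $g\mapsto\hat g$ is linear, and $\hat f=L_f$ for $f\in V_z$.

\paragraph{Step 3: the remaining types.}
Fix $\theta\in K$. It suffices to show that $\sign g(\theta)=\sign\hat g(\theta)$ for all $g\in V$, since $\beta(\theta)>0$ can then be reset to make $\beta(\theta)g(\theta)=\hat g(\theta)$ for all $g$.

Choose $f\in V_z$ and $y\in\Theta$ with $f(y)\neq0$. Subtracting a multiple of $f$ from $g$ changes neither $g(\theta)$ nor $\hat g(\theta)$, so assume $g(y)=\hat g(y)=0$. Strictly between $y$ and $\theta$ we have $L_f\neq0$. There $g$ has the sign of $\hat g$, which is the sign of $\hat g(\theta)$. This sign carries over to $g(\theta)$, by \eqref{e:mono} if it is nonzero and by continuity if it is zero.\qed

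\begin{remark}
For differentiable $u$, this subsection alone also yields KK's Proposition 5 and its footnote. Suppose that $\Theta=\R^n$, that $\dim V\leq2$, and that $u$ has DSCD but is not one-dimensional. Then $V$ is spanned by two functions with nonconstant signs and independent directions. Their zero sets contain intersecting hyperplanes, so some type is totally indifferent. KK's hypotheses therefore imply (i) or (ii).
\end{remark}

\subsection{Proof of Proposition~\ref{p:IC}}

As KK note, the two conditions on $u$ together say that, for all $a,a',\theta,\theta'$,
\begin{equation}\label{e:between}
D_{a,a'}(\theta)>0\text{ and }D_{a,a'}(\theta')\geq0
\ \Longrightarrow\
D_{a,a'}>0\text{ strictly between $\theta$ and $\theta'$}.
\end{equation}
Indeed, \eqref{e:between} plainly implies both. Conversely, under the premise of \eqref{e:between} and segment-thin indifferences, $D_{a,a'}$ is positive at $\theta'$ or at points of the segment arbitrarily near it. Convex choice fills in the rest.

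Assume \eqref{e:between}, and let $m$ be locally IC on a segment. Label any two of its types $0$ and $1$, and label the types between them by $[0,1]$. Put $\pi(t):=u(m(t),0)$. If $s<t$ are compatible, then $\pi(s)\geq\pi(t)$. Otherwise type $0$ strictly prefers $m(t)$ to $m(s)$ and type $t$ weakly does, so type $s\in[0,t)$ strictly does, contrary to compatibility. Now let $c:=\sup\{t\in[0,1]:\pi(t)\leq\pi(0)\}$. Compatibility of $c$ with nearby types on its left gives $\pi(c)\leq\pi(0)$. Compatibility on its right then forces $c=1$. So type $0$ does not gain by reporting $1$, and $m$ is IC.

If \eqref{e:between} fails, there is a segment $[0,1]$ on which type $0$ strictly prefers $a$ to $a'$, type $1$ weakly prefers $a$, and some $s\in(0,1)$ weakly prefers $a'$. Assign $a'$ on $[0,s]$, assign $a$ at $1$, and give each type in $(s,1)$ a favorite from $\{a,a'\}$. Any two types in $[0,s]$ are compatible, as are any two in $[s,1]$. Hence the mechanism is locally IC. Yet type $0$ gains by reporting $1$.\qed

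\section{An Example}

\begin{example}\label{e:cubes}
Let $A=\Theta=\R^2$ and $u(a,\theta)=a_1\theta_1^3+a_2\theta_2^3$. The environment is convex, and the origin is totally indifferent. The difference $D_{a,a'}(\theta)$ has the sign of $\alpha(a,a')\cdot\theta$, where
\[
\alpha(a,a'):=\big((a_1-a_1')^{1/3},\,(a_2-a_2')^{1/3}\big).
\]
So $u$ has DSCD and is not one-dimensional.

In an affine representation, $v(a)-v(a')$ would be a positive multiple of $\alpha(a,a')$. Each coordinate $v_i$ would then depend on $a_i$ alone, with $\kappa:=v_2(1)-v_2(0)>0$. Comparing the actions $(s,1)$ and $(s',0)$ would give $v_1(s)-v_1(s')=\kappa(s-s')^{1/3}$. Taking $(s,s')=(1,0)$, $(2,1)$ and $(2,0)$ yields $2=2^{1/3}$. Hence no affine representation exists.\hfill$\diamond$
\end{example}

\end{document}
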